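# Finite-sample tail probabilities and power of a permutation test statistic for block designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the likelihood ratio like permutation statistic $\Lambda$ of Samonenko and Robinson in any design in which $k$ treatments are randomized within blocks. We prove that $P(\Lambda\ge t)\le C_k(1+t)^{k-2}e^{-t}$ for all real data, whatever the number and sizes of the blocks. This is the order of the chi-squared tail with twice the nominal degrees of freedom, and it is attained in complete block designs. Under a positive correlation condition, the version of $\Lambda$ for ordered alternatives splits into parts jointly dominated by independent exponential variables, which gives sharp moment bounds. Finally, for blocks of bounded size, we show that on every data set the $p$-value of $\Lambda$ exceeds that of any convex test on the treatment totals by at most a logarithmic factor. The $F$-test has no such property.

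## 1. Introduction

The permutation test of Fisher (1935) is valid whatever the data, but it leaves open which statistic to use and how to find its tail probability without enumeration. Robinson (1982) gave saddlepoint approximations for two treatments. For $k$ treatments, Kolassa and Robinson (2011), in the one-way design, and Samonenko and Robinson (2015), in complete block designs, replaced the $F$-statistic by a log likelihood ratio $\Lambda$ obtained by exponential tilting. In regular cases $2\Lambda$ is approximately $\chi^2_{k-1}$, and they refined this to approximations with relative error of the order of the reciprocal of the sample size.

These approximations need conditions on the data, including a smoothness condition. With $b$ complete blocks they cover $\Lambda<b(\log k-\varepsilon)$, although $\Lambda$ can reach $b\log k!$. Samonenko and Robinson also raised the question of other designs, and they found by simulation that $\Lambda$ has more power than $F$ for long tailed errors.

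Here we give a theory for $\Lambda$ that makes no assumption on the data. For every design randomized within blocks, the tail of $2\Lambda$ is at most a constant, depending only on $k$, times that of $\chi^2_{2(k-1)}$. The doubling of the degrees of freedom cannot be avoided. For blocks of bounded size we also prove a lower bound on the whole range of $\Lambda$. It follows that no convex test, even one chosen after seeing the data, can give a much smaller $p$-value.

Large deviation optimality of likelihood ratio tests goes back to Hoeffding (1965) and Bahadur (1967). Kallenberg (1978) and Kourouklis (1984) obtained tail bounds in a fixed exponential family, the latter by approximating level sets by polytopes. In a permutation test the family is generated by the data, so a bound must hold uniformly over families. The closest uniform result that we know is that of Agrawal (2020), who bounded the moment generating function of the multinomial log likelihood ratio by that of $\chi^2_{2(k-1)}/2$. Some structure is essential: Chardon, Pathak and Zhivotovskiy (2026) showed that in logistic regression with arbitrary covariates the worst-case quantiles diverge with the sample size, even for two parameters.

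In the next section we define the statistic for a general block design. Section 3 gives the tail bounds and shows that their orders are exact. Section 4 gives a multivariate Chernoff inequality with sharp constants and applies it to several classes of designs. Section 5 contains the results on power. The proofs are in Section 6.

## 2. The test statistic $\Lambda$ for a general block design

There are $b$ blocks and $k\ge2$ treatments. Block $i$ has real responses $a_{i1}\le\dots\le a_{im_i}$ and a list of $m_i$ treatment labels from $\{1,\dots,k\}$, in which labels may be repeated or absent. Under the null hypothesis, the responses are matched to the entries of the list by a uniformly random bijection, independently in each block. The symbols $P$ and $E$ refer to this distribution, with the responses fixed.

Let $S=(S_1,\dots,S_k)^T$ be the vector of treatment totals, and put

$$
\kappa(\theta)=\log Ee^{\theta^TS},\qquad \Lambda(s)=\sup_{\theta\in\mathbf R^k}\{\theta^Ts-\kappa(\theta)\},\qquad \Lambda=\Lambda(S).\tag{1}
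$$

This is the log likelihood ratio for testing $\theta=0$ in the family $dP_\theta=e^{\theta^TS-\kappa(\theta)}dP$. The supremum need not be attained, but $\Lambda(s)\le-\log P(S=s)$. For each fixed $\theta$, Markov's inequality gives

$$
P\{\theta^TS-\kappa(\theta)\ge t\}\le e^{-t}.\tag{2}
$$

Put $d=k-1$ and $T_l=S_1+\dots+S_l$ for $l=1,\dots,d$. Since $\sum S_j$ is constant, restricting (1) to $\theta_1\ge\dots\ge\theta_k$ gives the statistic for ordered alternatives,

$$
\Lambda_+=\sup_{\beta\ge0}\{\beta^TT-\psi(\beta)\},\qquad \psi(\beta)=\log Ee^{\beta^TT},\tag{3}
$$

where $\beta_l=\theta_l-\theta_{l+1}$. Inequalities between vectors are coordinatewise. The statistic $\Lambda$ is the maximum of the $k!$ versions of $\Lambda_+$ obtained by relabelling the treatments.

**Remark.** For complete blocks, $\Lambda$ is $b$ times the statistic of Samonenko and Robinson (2015). The definition also covers incomplete blocks, stratified experiments, and tests of a main effect by permutation within the levels of other factors. The one-way design is the case $b=1$. There we use the exact permutation cumulant generating function, whereas Kolassa and Robinson (2011) use that of independent allocations, so the two statistics are not identical.

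## 3. Tail probabilities of $\Lambda$

Let $c_0=1$ and $c_r=r!(e/r)^r$ for $r\ge1$, so that $c_r\le e\sqrt r$ for $r\ge 1$. We take $0^0=1$.

**Theorem 1.** *For every design, all responses and all $t\ge0$,*

$$
P(\Lambda\ge t)\le k!\,c_{k-2}\,(t+k-2)^{k-2}e^{-t}.\tag{4}
$$

*The same bound holds for $\Lambda_+$ without the factor $k!$, and $E\Lambda_+\le k-1$.*

No such bound holds for general random vectors. If $S$ is uniform on $n$ points of a circle, then $\Lambda=\log n$ with probability one. Our proof uses a monotonicity property of tilted permutation distributions.

**Theorem 2.** *If every block has at most $m$ responses, there is $c>0$, depending only on $m$, such that*

$$
P(\Lambda\ge t)\ge \frac{c\,e^{-t}}{1+t}\qquad\text{for }0\le t\le\max\Lambda .
$$

So for complete block designs with $k$ fixed, the exact $p$-value satisfies $-\log p=\Lambda+O(\log(2+\Lambda))$. This holds uniformly in $b$ and in the data, including outcomes for which the saddlepoint equations have no solution. The next result shows that neither of the exponents $k-2$ and $-1$ can be improved.

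**Theorem 3.** *Consider a complete block design.*

*(a) If $a_{ij}=2^{-i}j$, there are $c,t_0>0$, depending only on $k$, such that $P(\Lambda\ge t)\ge c\,t^{k-2}e^{-t}$ for $t_0\le t\le b/2$.*

*(b) If $a_{ij}=j$, $b\ge2$ and $t=b\log k!-\log(b/2)$, then $P(\Lambda\ge t)=2\,k!\,e^{-t}/b$.*

By Theorems 1 and 3(a), the worst-case critical value of $\Lambda$ at level $\alpha$ is

$$
\log(1/\alpha)+(k-2)\log\log(1/\alpha)+O(1)\qquad\text{as }\alpha\to0 .
$$

Uniformly in $k$ and $\alpha\le1/2$, it is of order $k\log k+\log(1/\alpha)$. For the lower estimate, note that with ranks $\Lambda=b\log k!$ has probability $(k!)^{1-b}$.

**Remark.** The bound (4) gives a valid $p$-value in closed form. As Table 1 shows, it is conservative, so it complements the saddlepoint approximations rather than replacing them in regular cases. We do not claim that its constant is optimal.

**Table 1.** Critical values of $\Lambda$ from (4), rounded up, and from the $\chi^2_{k-1}$ approximation.

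| $\alpha$ | $0.05$ | $10^{-4}$ | $10^{-8}$ |
|---|---|---|---|
| $k=3$, bound (4) | 8.0 | 14.8 | 24.5 |
| $k=3$, chi-squared | 3.0 | 9.2 | 18.4 |
| $k=4$, bound (4) | 12.9 | 19.9 | 29.9 |
| $k=4$, chi-squared | 3.9 | 10.6 | 20.1 |

## 4. A decomposition of $\Lambda_+$

The analysis of variance splits a sum of squares into parts with one degree of freedom each. The following theorem is an analogue for the likelihood ratio. It is not restricted to permutation distributions. Let $\Gamma_d$ be a sum of $d$ independent standard exponential variables, so that $2\Gamma_d$ is $\chi^2_{2d}$.

**Theorem 4.** *Let $T$ be any random vector in $\mathbf R^d$ with finite support, and define $\psi$ and $\Lambda_+$ by (3). Suppose that its coordinates are nonnegatively correlated under every nonnegative tilt, that is,*

$$
\partial_j\partial_l\psi(\beta)\ge0\qquad\text{for all }j,l\text{ and all }\beta\ge0.\tag{5}
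$$

*Then there are nonnegative functions $Z_1,\dots,Z_d$ of $T$ such that $\Lambda_+=Z_1+\dots+Z_d$ and*

$$
P(Z\ge y)\le e^{-(y_1+\dots+y_d)}\qquad\text{for all }y\ge0.\tag{6}
$$

*Consequently, for integers $n\ge1$, for $0\le\lambda<1$ and for $t\ge0$,*

$$
E\Lambda_+^n\le E\Gamma_d^n,\qquad Ee^{\lambda\Lambda_+}\le(1-\lambda)^{-d},\qquad P(\Lambda_+\ge t)\le c_{d-1}P(\Gamma_d\ge t).\tag{7}
$$

For $d=1$ this is Chernoff's inequality. The $Z_j$ are built by integrating along a ray, as in the cost allocation of Aumann and Shapley (1974). Orthant bounds like (6) were used by Magureanu, Combes and Proutiere (2014) for likelihood ratios from separate samples, where the parts are given in advance.

**Theorem 5.** *The conclusions of Theorem 4 hold for a block design, with $d=k-1$, in each of the following cases:*

*(i) every block contains at most two distinct treatments or at most two distinct responses;*

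*(ii) $k=3$.*

*In these cases*

$$
P(2\Lambda\ge x)\le k!\,c_{k-2}\,P(\chi^2_{2(k-1)}\ge x).
$$

*Over the designs in (i), the first two bounds in (7) are attained as suprema, and $\sup P(\Lambda_+\ge t)\ge P(\Gamma_d\ge t)$.*

**Remark.** In case (i) the proof applies equally when the null distribution is any $P_{\theta_0}$. So it gives likelihood ratio confidence regions, for example in stratified $2\times k$ tables and the Bradley–Terry model, with a critical value depending on neither the sample size nor $\theta_0$.

Condition (5) does not hold for all designs. For one complete block with responses $0,1,2$, the covariance of $T_1$ and $T_2$ at $\beta=(u,u)$ is $-e^{-2u}+O(e^{-3u})$. Theorem 1 therefore needs a separate argument. We do not know whether (7) holds for all designs with $k\ge4$.

## 5. Power results

For a function $G$ on $\mathbf R^k$ and a possible value $s$ of $S$, let $p_G(s)=P\{G(S)\ge G(s)\}$. We call the test based on $G$ *convex* if the sets $\{G\le u\}$ are convex. Examples are the permutation $F$-test in complete blocks, tests based on the range of the treatment means or on comparisons with a control, and the test of any linear contrast.

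**Theorem 6.** *(a) If every block has at most $m$ responses, there is $C$, depending only on $k$ and $m$, such that for all responses, every possible value $s$ and every convex test $G$,*

$$
p_\Lambda(s)\le C\,p_G(s)\,\{\log(e/p_G(s))\}^{k-1}.\tag{8}
$$

*(b) In the setting of Theorem 3(a), let $p^*$ be any $p$-value satisfying $P(p^*\le\alpha)\le\alpha$ for all $\alpha$. For each $t_0\le t\le b/2$ there is an outcome at which some linear contrast has $p$-value at most $e^{1-t}$, while $p^*\ge c\,t^{k-2}e^{-t}$.*

In (8), $G$ may be chosen after seeing the data. By (b), no valid test satisfies (8) with an exponent below $k-2$. So $\Lambda$ is within one power of the logarithm of the best possible. The constants that our proof gives in Theorems 2 and 6 are not numerically useful.

We note two consequences. First, along any sequence of data sets with $k,m$ fixed and $p_G\to0$,

$$
\liminf\,(\log p_\Lambda/\log p_G)\ge1 .
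$$

Thus $\Lambda$ has a Bahadur slope at least that of every convex test, under every alternative, with no moment or independence assumptions.

Second, against normal errors with given treatment effects, the most powerful permutation test uses a linear contrast (Lehmann and Stein, 1949). Whenever its $p$-value is at most $\alpha$, that of $\Lambda$ is at most $C'\alpha\{\log(e/\alpha)\}^{k-1}$, although $\Lambda$ does not use the true effects.

**Remark.** One outlier is enough to make (8) fail for $F$. Take $k\ge3$ and complete blocks. Let the observations, in treatment order, be $(M,0,\dots,0)$ in the first block, with $M=(b-1)^2$, and $(0,1,-1,0,\dots,0)$ in all the others.

Under permutation let $J$ be the treatment receiving $M$, and let $S'$ be the totals from the other blocks. The $F$-statistic increases with $|S|^2=M^2+2MS'_J+|S'|^2$, whose observed value is $M^2+2M$. So $p_F\ge P(S'_J\ge1)$, which tends to $1/2$ as $b\to\infty$.

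However, $S_3$ is observed at its minimum. Letting $\theta_3\to-\infty$ in (1), with the other coordinates zero, gives $\Lambda\ge(b-1)\log k$. Hence $p_\Lambda=O(b^{k-2}k^{-b})$ by Theorem 1.

## 6. Proofs of the theorems

We use two published inequalities.

- **Fortuin, Kasteleyn and Ginibre (1971).** If a probability $\nu$ on a finite distributive lattice satisfies $\nu(x\vee y)\nu(x\wedge y)\ge\nu(x)\nu(y)$, then any two nondecreasing functions have nonnegative covariance under $\nu$.
- **Feige (2006, Theorem 1).** If $W$ is a sum of independent nonnegative variables, each with mean at most $h$, then $P(W<EW+h)\ge1/13$.

To avoid maxima at infinity in the proofs of Theorems 1, 4 and 5, fix $\varepsilon>0$ and put

$$
\psi_\varepsilon(\beta)=\psi(\beta)+\tfrac12\varepsilon|\beta|^2,\qquad g=\nabla\psi_\varepsilon,\qquad L(x)=\max_{\beta\ge0}\{\beta^Tx-\psi_\varepsilon(\beta)\}.
$$

By strong convexity the maximizer $\hat\beta(x)$ is unique, and $L$ is continuously differentiable with gradient $\hat\beta$. Also

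$$
x_l=g_l(\hat\beta(x))\quad\text{whenever }\hat\beta_l(x)>0.\tag{9}
$$

Since $\psi_\varepsilon\ge\psi$, the analogue of (2) holds for $\beta^TT-\psi_\varepsilon(\beta)$. As $\varepsilon\downarrow0$, $L(T)$ increases to $\Lambda_+$. So mean bounds, and tail bounds continuous in $t$, pass from $L(T)$ to $\Lambda_+$. We write $e_l$ for the $l$th unit vector.

**Lemma 1.** *In every block design, $g_l(\beta)\ge g_l(\beta_le_l)$ for all $\beta\ge0$ and all $l$.*

*Proof.* The terms involving $\varepsilon$ agree, and the blocks remain independent under tilting. So it suffices to compare the two tilted means of the contribution of one block to $T_l$.

Let the responses of the block be $a_1\le\dots\le a_m$. Call an entry of its treatment list *upper* if the label is at most $l$, and *lower* otherwise. Let $B=\{p_1<\dots<p_n\}$ index the responses matched with upper entries. The contribution to $T_l$ is $a(B)=\sum_{p\in B}a_p$. Ordered coordinatewise, the sets $B$ form a distributive lattice. The function $a$ is nondecreasing, and

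$$
a(B\vee B')+a(B\wedge B')=a(B)+a(B').
$$

Put $\theta_j=\beta_j+\dots+\beta_d$ and $\theta_k=0$, so that $\beta^TT=\theta^TS$. Under the tilt $\beta$, the probability of $B$ is proportional to $e^{\beta_la(B)}U(B)U'(B)$, with $U$ and $U'$ as follows.

- $U(B)$ is the sum, over bijections between $B$ and the upper entries, of $\exp\sum_{p\in B}(\theta_{j(p)}-\theta_l)a_p$. Here $j(p)$ is the label matched with $p$.
- $U'(B)$ is the corresponding sum for the complement of $B$ and the lower entries, with coefficients $\theta_{j(p)}-\theta_{l+1}$.

The coefficients in $U$ are nonnegative and those in $U'$ are nonpositive. The lattice order is generated by replacing an element $p\in B$ by $p+1\notin B$. This raises one response in $B$ and lowers one in its complement, so $UU'$ is nondecreasing.

Under the tilt $\beta_le_l$, the law of $B$ is $\nu(B)\propto e^{\beta_la(B)}$, which satisfies the lattice condition with equality. The FKG inequality gives $E_\nu(aUU')/E_\nu(UU')\ge E_\nu a$, as required. ∎

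**Proof of Theorem 1.** Let $I_l(u)=\max_{v\ge0}\{uv-\psi_\varepsilon(ve_l)\}$ and $\mu_l=ET_l$. The function $I_l$ vanishes on $(-\infty,\mu_l]$ and maps $[\mu_l,\infty)$ increasingly onto $[0,\infty)$. Its derivative is the maximizing $v$.

If $\hat\beta_l=\hat\beta_l(x)>0$, then (9) and Lemma 1 give $x_l\ge g_l(\hat\beta_le_l)$. Since $v\mapsto g_l(ve_l)$ is strictly increasing, it follows that

$$
0\le\partial_lL(x)=\hat\beta_l(x)\le I_l'(x_l)\qquad\text{for all }x.\tag{10}
$$

For $y\ge0$, let $x(y)\ge\mu$ solve $I_l(x_l)=y_l$ for all $l$, and put $\phi(y)=L(x(y))$. Let $Y_l=I_l(T_l)$. By (10), $L$ does not depend on $x_l$ in the range $x_l\le\mu_l$, so $L(T)=\phi(Y)$. Taking $\beta$ along an axis, and integrating (10), we get respectively

$$
\phi(y)\ge\max_ly_l,\qquad 0\le\phi(y)-\phi(y')\le\sum_l(y_l-y'_l)\quad\text{for }0\le y'\le y.\tag{11}
$$

Next let $\beta=\hat\beta(x(y))$. By (10), $\beta_l=0$ if $y_l=0$. If $y_l>0$, then $Y_l\ge y_l$ means $T_l\ge x_l(y)$. So $Y\ge y$ implies $\beta^TT-\psi_\varepsilon(\beta)\ge\phi(y)$, and hence

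$$
P(Y\ge y)\le e^{-\phi(y)}.\tag{12}
$$

In particular $EY_l\le1$. Since $\phi(0)=0$, (11) gives $EL(T)\le\sum EY_l\le d$.

Put $r=d-1=k-2$. For $v\in[0,\infty)^r$ and real $u$, apply (12) at $y=(v,w)$, where $w\ge0$ is the least number with $\phi(v,w)\ge u$. This gives

$$
P\{Y_1\ge v_1,\dots,Y_r\ge v_r,\ \phi(v,Y_d)\ge u\}\le e^{-u}.\tag{13}
$$

For $r=0$ this is the required tail bound, so let $r\ge1$. For $v\in[-r,t]^r$, let $A_v$ be the event in (13) with $v$ replaced by its positive part and $u=t-r$.

Suppose that $\phi(Y)\ge t$, and put $Y_l^*=\min(Y_l,t)$. Either $Y^*=Y$ or a coordinate of $Y^*$ equals $t$, so $\phi(Y^*)\ge t$. By (11), $A_v$ then occurs for every $v$ in the simplex

$$
v_l\le Y_l^*\quad(l\le r),\qquad \sum_{l\le r}(Y_l^*-v_l)\le r .
$$

This simplex lies in $[-r,t]^r$ and has volume $r^r/r!$. Therefore

$$
\frac{r^r}{r!}\,P\{L(T)\ge t\}\le\int_{[-r,t]^r}P(A_v)\,dv\le(t+r)^re^{r-t}.
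$$

Letting $\varepsilon\downarrow0$ proves the statements on $\Lambda_+$. Summing over the $k!$ orderings gives (4). ∎

The lower bounds rest on a reverse Chernoff inequality. Brazitikos and Chasapis (2024) give comparisons of this kind for log-concave distributions.

**Lemma 2.** *Let $X=\sum X_i$, where the $X_i$ are independent and each is uniform on a list of at most $N$ numbers, repeats allowed. Let $I(x)=\sup_{\lambda\ge0}\{\lambda x-\log Ee^{\lambda X}\}$. There is $c>0$, depending only on $N$, such that*

$$
P(X\ge x)\ge \frac{c\,e^{-I(x)}}{1+I(x)}\qquad\text{for all }x\le x^*=\max X.
$$

*Proof.* Put $h=1+\log N$. The function $I$ is continuous and nondecreasing on $(-\infty,x^*]$, and $I(x^*)=-\log P(X=x^*)$. If $I(x^*)\le I(x)+h$, the result follows at once.

Otherwise choose $x'\in(x,x^*)$ with $I(x')=I(x)+h$. Let $Q$ be the tilt of $P$ by $e^{\lambda X}$, with $\lambda>0$ chosen so that $E_QX=x'$. Put

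$$
R=h+\lambda(X-x'),\qquad H=E_Q(e^{-R};R>0).
$$

By convexity $h\le\lambda(x'-x)$, so $R>0$ implies $X>x$. Changing measure,

$$
P(X\ge x)\ge P(R>0)=e^{-I(x)}H .
$$

It remains to bound $H$ from below. All expectations from here on are under $Q$.

The variable $W_i=\lambda(\max X_i-X_i)$ takes listed values $w_{ij}\ge0$ with probabilities $e^{-w_{ij}}/\zeta_i$, where $1\le\zeta_i\le N$. Its mean is the entropy of these probabilities minus $\log\zeta_i$, so it is at most $h$. Since $R=h-\sum(W_i-EW_i)$, Feige's inequality gives $Q(R>0)\ge1/13$.

The $j$th probability differs from the largest one by at least $\min(w_{ij},1)/(2N)$. The relative entropies of the tilted summands add to $I(x')$. So Pinsker's inequality gives

$$
A:=\sum_{i,j}\min(w_{ij},1)^2\le8N^3\{I(x)+h\}.
$$

Let $f(u)=\min(u_+,1)$, and put $\Delta_i=W_i'-W_i$, where $W_i'$ is an independent copy of $W_i$. Exchanging $W_i$ and $W_i'$ shows that

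$$
\operatorname{Cov}(R,f(R))=\sum_iE\big[(\Delta_i)_+\{f(R)-f(R-\Delta_i)\}\big].
$$

Since $\Delta_i\le W_i'$, the $i$th integrand is at most $W_i'\min(W_i',1)\mathbf 1\{0<R<W_i'+1\}$. The function $\omega(u)=(1+u)e^{-u}$ decreases on $[0,\infty)$, and for $w\ge0$,

$$
e^{-w}w\min(w,1)\le e\min(w,1)^2\,\omega(w+1).
$$

Averaging over $W_i'$ gives the second inequality in

$$
ER_+-1-h\le\operatorname{Cov}(R,f(R))\le eA\,E\{\omega(R);R>0\}.\tag{14}
$$

The first holds because $ER=h$ and $uf(u)\ge u_+-1$.

Let $\ell=\max(100h,\log A)$, and suppose that $H\le10^{-3}e^{-\ell}$. Then $Q(0<R\le\ell)\le10^{-3}$. So the left side of (14) is at least

$$
(1/13-10^{-3})\ell-2h\ge0.05\,\ell .
$$

Splitting at $R=2\ell$, the right side is at most

$$
eA(1+2\ell)(H+e^{-2\ell})\le e(1+2\ell)(10^{-3}+e^{-\ell})\le0.01\,\ell .
$$

This contradiction shows that $H>10^{-3}/\max(e^{100h},A)$, which proves the lemma. ∎

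**Proof of Theorem 2.** Let $0\le t<\max\Lambda$. There are $\theta$ and a possible value $s$ with $\theta^Ts-\kappa(\theta)>t$. For $X=\theta^TS$, continuity of $I$ gives $x\le\theta^Ts$ with $I(x)=t$. If $X\ge x$, then $\Lambda\ge I(X)\ge t$, so Lemma 2 with $N=m!$ gives the result. The case $t=\max\Lambda$ follows by left continuity. ∎

**Proof of Theorem 3.** (a) Let $D_{il}$ be the amount by which the contribution of block $i$ to $T_l$ falls short of its maximum. Either $D_{il}=0$ or $2^{-i}\le D_{il}\le k^22^{-i}$. For every $\beta\ge0$,

$$
\Lambda\ge-\sum_{i,l}\beta_lD_{il}-\sum_i\log E\exp\Big(-\sum_l\beta_lD_{il}\Big).\tag{15}
$$

For integers $b>n_1>\dots>n_d\ge1$, let $A_n$ be the event that, for every $l$, $D_{il}=0$ for $i\le n_l$ and $D_{n_l+1,l}\ne0$. These events are disjoint.

The probability that $D_{i1}=\dots=D_{iq}=0$ is $\pi_q=(k-q)!/k!$. Put $q(i)=\#\{l:n_l\ge i\}$ and

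$$
K(n)=-\sum_i\log\pi_{q(i)}=\sum_ln_l\log(k-l+1).
$$

Since $q(n_l+1)=l-1$,

$$
P(A_n)=e^{-K(n)}\prod_{l=1}^{k-1}\frac{k-l}{k-l+1}=\frac{e^{-K(n)}}k .
$$

Take $\beta_l=2^{n_l}$. On $A_n$, the first sum in (15) is at most $k^3$. The $i$th expectation in (15) is at most

$$
\pi_{q(i)}+\sum_{l\le q(i)}\exp(-2^{n_l-i}).
$$

Using $\pi_q\ge1/k!$ and $\sum_{j\ge0}e^{-2^j}<1$, we obtain $\Lambda\ge K(n)-C_0$ on $A_n$, where $C_0=k^3+k\cdot k!$.

Choose any $n_2>\dots>n_d$ in $[1,t/\log k!]$, and let $n_1$ be the least integer with $K(n)\ge t+C_0$. Then $n_1>t/\log k!$, since otherwise $K(n)\le t$. For large $t$ we also have

$$
n_1\le1+(t+C_0)/\log2<2t\le b .
$$

There are $\binom{\lfloor t/\log k!\rfloor}{k-2}$ such choices. Each has $A_n\subset\{\Lambda\ge t\}$ and $K(n)\le t+C_0+\log k$. Summing their probabilities proves (a).

(b) Here the blocks are identically distributed under $P_\theta$, and $e^\Lambda$ is $(k!)^b$ times the supremum over $\theta$ of the probability of the observed sequence of permutations. If these permutations are all equal, the supremum is $1$. Otherwise the sequence has at least $b$ distinct rearrangements, all equally likely, so the supremum is at most $1/b$. Thus $P(\Lambda\ge t)=(k!)^{1-b}=2\,k!\,e^{-t}/b$. ∎

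For Theorem 4, define

$$
\bar g(\beta)=\int_0^1g(u\beta)\,du,\qquad V(\beta)=\int_0^1u\,\nabla^2\psi_\varepsilon(u\beta)\,du,\qquad z_j(\beta)=\beta_j\{g_j(\beta)-\bar g_j(\beta)\}.
$$

The matrix $V$ is the derivative of $\bar g$. Direct integration and integration by parts give

$$
\beta^T\bar g(\beta)=\psi_\varepsilon(\beta),\qquad V(\beta)\beta=g(\beta)-\bar g(\beta),\qquad \sum_jz_j(\beta)=\beta^Tg(\beta)-\psi_\varepsilon(\beta).\tag{16}
$$

Under (5), for $\beta\ge0$, the matrix $V(\beta)$ is symmetric with nonnegative entries and $V_{jj}\ge\varepsilon/2$. Hence $z_j(\beta)\ge\varepsilon\beta_j^2/2$, and $z_j(\beta)=0$ exactly when $\beta_j=0$.

**Lemma 3.** *Assume (5). If $\beta,\gamma\ge0$ and $z(\beta)\ge z(\gamma)$, then $\gamma^Tg(\beta)\ge\gamma^Tg(\gamma)$.*

*Proof.* If $\beta_j=0$, then $\gamma_j=0$, and we may delete that coordinate. So assume that all $\beta_j>0$. We show that, for every $\gamma\ge0$,

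$$
\gamma^T\{g(\beta)-g(\gamma)\}\ge\sum_j\frac{\gamma_j}{\beta_j}\{z_j(\beta)-z_j(\gamma)\}.\tag{17}
$$

By continuity we may assume that all $\gamma_j>0$. For $0\le\tau\le1$ put

$$
w_j=1-\tau+\tau\gamma_j/\beta_j,\qquad v_j=\gamma_j/w_j,\qquad \Phi(\tau)=\gamma^T\bar g(v).
$$

The path $v$ runs from $\gamma$ to $\beta$, with $\tau\,dv_l/d\tau=v_l(1/w_l-1)$. Also $\Phi(0)=\psi_\varepsilon(\gamma)$. Since $V$ is symmetric with nonnegative entries and $w_j/w_l+w_l/w_j\ge2$,

$$
\begin{aligned}
\tau\Phi'(\tau)&=\sum_{j,l}V_{jl}(v)\,v_jv_l\Big(\frac{w_j}{w_l}-w_j\Big)\\
&\ge\sum_{j,l}V_{jl}(v)\,v_jv_l(1-w_j)\\
&=(v-\gamma)^T\{g(v)-\bar g(v)\}\\
&=(v-\gamma)^Tg(v)-\psi_\varepsilon(v)+\Phi(\tau)\\
&\ge\Phi(\tau)-\Phi(0).
\end{aligned}
$$

The last two equalities use (16), and the final step uses the convexity of $\psi_\varepsilon$. Therefore $\{\Phi(\tau)-\Phi(0)\}/\tau$ is nondecreasing, and

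$$
\Phi(1)-\Phi(0)\ge\Phi'(0)=\sum_j(1-\gamma_j/\beta_j)\,z_j(\gamma).
$$

Finally,

$$
\gamma^Tg(\beta)=\Phi(1)+\sum_j(\gamma_j/\beta_j)z_j(\beta),\qquad \gamma^Tg(\gamma)=\Phi(0)+\sum_jz_j(\gamma).
$$

Subtracting gives (17). ∎

**Proof of Theorem 4.** Put $\hat\beta=\hat\beta(T)$ and $Z^\varepsilon=z(\hat\beta)$. By (9) and (16), $\sum_jZ_j^\varepsilon=L(T)$.

Fix $y\ge0$. On a large enough cube $[0,\rho]^d$, the continuous function $z_j-y_j$ is nonpositive where $\beta_j=0$ and nonnegative where $\beta_j=\rho$. By the Poincaré–Miranda theorem there is a nonrandom $\gamma\ge0$ with $z(\gamma)=y$.

Suppose that $Z^\varepsilon\ge y$. Then $\hat\beta_j>0$ whenever $\gamma_j>0$. So (9), Lemma 3 and (16) give

$$
\gamma^TT-\psi_\varepsilon(\gamma)=\gamma^Tg(\hat\beta)-\psi_\varepsilon(\gamma)\ge\gamma^Tg(\gamma)-\psi_\varepsilon(\gamma)=\sum_jy_j .
$$

Markov's inequality now proves (6) for $Z^\varepsilon$. The support is finite and $0\le Z_j^\varepsilon\le\Lambda_+<\infty$. So $Z^\varepsilon$ converges along a sequence $\varepsilon\downarrow0$. The limit $Z$ has sum $\Lambda_+$ and satisfies (6), because the right side of (6) is continuous.

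Integrating (6) shows that every mixed moment of $Z$ is at most that of $d$ independent standard exponential variables. This gives the first two inequalities in (7).

The third is immediate if $d=1$ or $t=0$. Otherwise let $r=d-1$. For real $u$,

$$
\frac{(\Lambda_+-u)_+^r}{r!}=\int_{\mathbf R^r}\mathbf 1\Big\{Z_1\ge y_1,\dots,Z_r\ge y_r,\ Z_d\ge u-\sum_{j\le r}y_j\Big\}\,dy .
$$

Applying (6) to positive parts gives $E(\Lambda_+-u)_+^r\le E(\Gamma_d-u)_+^r$.

We finish by the method of Eaton (1974) and Pinelis (1998). The function $q(x)=P(\Gamma_d\ge x)$ is log-concave, so $q(x)\le q(t)e^{-\eta(x-t)}$ with $\eta=-q'(t)/q(t)>0$. Taking $u=t-r/\eta$,

$$
P(\Lambda_+\ge t)\le(\eta/r)^r\int_u^\infty r(x-u)^{r-1}q(x)\,dx\le r!\,(e/r)^rq(t).\qquad∎
$$

**Proof of Theorem 5.** (i) We show that each block contributes a nonpositive amount to $\operatorname{Cov}_\theta(S_j,S_{j'})$ for $j\ne j'$ and every $\theta$. For a block with two treatments this is clear, since their totals have a constant sum.

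For a block with two distinct responses, let the larger one occur $n$ times. Under $P_\theta$, the $n$-set of entries receiving it has probability proportional to a product of positive weights. The indicators of two entries are nonpositively correlated exactly when $\sigma_{n-2}\sigma_n\le\sigma_{n-1}^2$, where the $\sigma$'s are the elementary symmetric functions of the other weights. This holds by Newton's inequalities.

Since $\sum S_j$ is constant, for $l\le l'$,

$$
\operatorname{Cov}_\theta(T_l,T_{l'})=-\sum_{j\le l}\sum_{j'>l'}\operatorname{Cov}_\theta(S_j,S_{j'})\ge0 .
$$

This is (5).

(ii) In the notation of the proof of Theorem 1, put $Z_1^\varepsilon=Y_1$ and $Z_2^\varepsilon=\phi(Y)-Y_1\ge0$. If $Z^\varepsilon\ge y$, then $Y_1\ge y_1$ and, by (11), $\phi(y_1,Y_2)\ge y_1+y_2$. So (13) gives (6), and the rest follows as for Theorem 4.

In both cases the bound for $\Lambda$ follows by summing over orderings.

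For sharpness, take one block for each $l\le d$ and $i\le n$. Its list has label $l$ once and label $l+1$ repeated $m-1$ times. Its responses are one zero and $m-1$ copies of $\rho^i$. Up to constants, $T_l=\sum_i\rho^iB_{il}$, where the $B_{il}$ are independent Bernoulli variables with mean $1-1/m$.

Let $N_l$ be the length of the initial run of ones in $B_{1l},\dots,B_{nl}$. Taking $\beta_l=\rho^{-N_l-1/2}$ in (3) shows that

$$
\liminf_{\rho\downarrow0}\Lambda_+\ge\sum_lN_l\log\frac m{m-1}.
$$

As $n\to\infty$ and then $m\to\infty$, the right side converges in distribution to $\Gamma_d$. Fatou's lemma and the continuity of the distribution of $\Gamma_d$ give the claims. ∎

**Proof of Theorem 6.** (a) We may assume that $p_G(s)<1$. By convexity, $s$ lies outside the convex hull of the finitely many possible values $x$ with $G(x)<G(s)$. So there is $\theta$ with $\theta^Tx<\theta^Ts$ for all these $x$.

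Write $t=\Lambda(s)$. For $X=\theta^TS$ we have $I(\theta^Ts)\le t$, so Lemma 2 gives

$$
p_G(s)\ge P(\theta^TS\ge\theta^Ts)\ge \frac{c\,e^{-t}}{1+t}.
$$

By Theorem 1,

$$
p_\Lambda(s)\le C_1(1+t)^{k-2}e^{-t}\le C_2(1+t)^{k-1}p_G(s).
$$

This proves (8) if $t\le2\log(e/p_G(s))$. Otherwise Theorem 1 gives $p_\Lambda(s)\le C_3e^{-t/2}\le C_3p_G(s)$.

(b) At each outcome with $\Lambda\ge t$ there is $\theta$ with $\theta^Ts-\kappa(\theta)\ge t-1$. By (2), the contrast $\theta^TS$ has $p$-value at most $e^{1-t}$ there. Validity of $p^*$ forces its maximum over $\{\Lambda\ge t\}$ to be at least $P(\Lambda\ge t)$. Theorem 3(a) completes the proof. ∎
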